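# Bias and Optimal Inference in Panel Gravity Models with Heavy Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilateral trade flows appear to have Pareto tails with an index $\alpha$ between one and two. In a cross-section of $N$ countries, Poisson pseudo-maximum likelihood (PPML) is then known to have a stable limit, to which estimation of the fixed effects contributes nothing. We show that the standard panel specification, with exporter-time, importer-time and pair effects, behaves differently. The fixed effects absorb the largest flows, and PPML acquires a bias of order $N^{1-\alpha}$ that dominates its sampling error, even with i.i.d. multiplicative errors. We characterize this bias and show that the best attainable rate is the faster $N^{-2(1-1/\alpha)}$. A convex estimator built from products of four flows attains that rate. Resampling its scores gives asymptotically exact confidence intervals of optimal order, with finite or infinite variance and without knowledge of $\alpha$.

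## 1 Introduction

The effects of trade agreements are now usually estimated by PPML with three sets of fixed effects (Santos Silva and Tenreyro, 2006; Yotov et al., 2016). The theory behind this practice assumes light tails. With $N$ countries, a fixed number $T$ of periods and more than eight moments, Weidner and Zylkin (2021) show that PPML has a bias of order $1/N$. This is the order of its standard error, and they explain how to correct it.

Recent evidence puts such moment conditions in doubt. Egger, Ji and Wang (2026) estimate tail indices between roughly 1.0 and 1.9 for international sales, and they also find indices below two for migration and foreign investment. For the two-way, cross-sectional model, they prove that PPML has a stable limit and that estimating the fixed effects is asymptotically harmless. They therefore keep the PPML point estimate and change only the confidence interval. They also observe that the existing methods for three-way models all require a finite variance.

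This leaves open how to estimate a panel gravity equation, and how to conduct inference on it, when the variance is infinite. For fixed $T$, $N\to\infty$ and $1<\alpha<2$, we answer as follows:

1. **PPML is dominated by its bias.** Its error equals an explicit non-random term of order $N^{1-\alpha}$ plus a smaller remainder. Whenever this term is present, intervals that reflect only the dispersion of PPML have coverage tending to zero.
2. **The bias arises in the simplest designs.** With i.i.d. multiplicative errors and a binary regressor, PPML overstates the magnitude of every nonzero coefficient.
3. **The optimal rate is $N^{-2(1-1/\alpha)}$.** No estimator does better, and a convex "tetrad" estimator attains it. At $\alpha=3/2$, its error is of order $N^{-2/3}$, against $N^{-1/2}$ for PPML.
4. **Exact inference is possible without knowing $\alpha$.** A single procedure covers both infinite and finite variance and needs no bias correction.

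The first result takes the most work. Following Hausman, Hall and Griliches (1984) and Weidner and Zylkin (2021), we profile out the pair effects to obtain a multinomial objective. The usual next step is a Taylor expansion in the remaining fixed effects (Fernández-Val and Weidner, 2016). That step is unavailable here, because the bias is generated by a growing number of fixed effects whose estimation errors do not vanish. We show instead that the objective separates into many small convex problems, one for each very large flow.

The other results build on earlier ideas. Removing multiplicative effects through products of outcomes is due to Charbonneau (2012) and Jochmans (2017). Yang and Zhang (2023) extend this device to three-way models and obtain a normal limit, under what Egger et al. (2026) report to be sixteen moments. Our estimator uses moment conditions of this kind, and our contribution is its theory when only slightly more than one moment exists. Resende et al. (2025) give a related convex estimator for Poisson counts. Resampling a self-normalized statistic under heavy tails follows Romano and Wolf (1999) and Chiang, Sasaki and Wang (2023). Our lower bound adapts a standard two-point construction (see Devroye et al., 2016).

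Section 2 sets up the model and explains why panels differ from cross-sections. Section 3 states the results, Section 4 concludes, and the Appendix contains the proofs.

## 2 Gravity Models and Heavy Tails

### 2.1 The Model

Let $e=(i,j)\in\{1,\dots,N\}^2$ index exporter-importer pairs. We condition on the regressors and the fixed effects and assume
$$\mathbb E\,y_{ijt}=\lambda_{ijt}:=\exp(x_{ijt}^\top\beta^0+a_{it}+g_{jt}+\eta_{ij}),\qquad t=1,\dots,T.\tag{1}$$
Here $T\ge2$ and $K=\dim\beta^0$ are fixed, while everything else may vary with $N$. We collect the observations on a pair in the $T$-vectors $y_e,\lambda_e$ and the $T\times K$ matrix $x_e$. Without loss of generality, $x_e$ is centered over time. For $z\in[0,\infty)^T$, write $|z|=\sum_tz_t$.

**Assumption A.**

(i) The $y_e\in[0,\infty)^T$ are independent across pairs and satisfy (1).

(ii) $\|\beta^0\|$, $\|x_{ijt}\|$, $|a_{it}|$, $|g_{jt}|$ and $|\eta_{ij}|$ are at most $C_0$.

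(iii) $N^{-2}\sum_e\ddot x_e^\top\ddot x_e\ge C_0^{-1}I_K$, where $\ddot x$ is the residual from an unweighted regression of $x$ on the three sets of dummies.

**Assumption B($\alpha$).** $\mathbb P(|y_e|>s)\le C_0s^{-\alpha}$ for all $s>0$, $e$ and $N$.

Zero flows, heteroskedasticity and any form of serial dependence within a pair are allowed. In particular, the heavy tail may come from transitory shocks or from a permanent pair-level shock.

### 2.2 Why Pair Effects Matter

A heuristic argument shows what to expect. Suppose that one flow has size $M$. In a cross-section, the exporter and importer effects rescale its row and column, and its fitted value rises to about $M^2/N^2$. Even the largest flow is only of order $N^{2/\alpha}\ll N^2$, so almost the whole shock remains in the residual. Large shocks thus enter the score linearly, and the score stays centered.

In a panel, the pair effect absorbs the level of the flow. What remains is the pair's time profile, which now carries weight $M$. The other pairs that determine the exporter-time effects have total weight of order $N$. Once $M$ exceeds $N$, those effects begin to fit this single pair, and its influence on the score stops growing.

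PPML therefore truncates the data at about $N$. Truncation removes a mean of order $\mathbb E[|y_e|\mathbb 1\{|y_e|>N\}]\approx N^{1-\alpha}$. This exceeds the stable noise $N^{2/\alpha-2}$ for every $\alpha\in(1,2)$.

## 3 Results for the Three-way Model

### 3.1 The Bias of PPML

Let $V=\{w\in\mathbb R^T:\sum_tw_t=0\}$. Define the true shares $\vartheta_e=\lambda_e/|\lambda_e|$ and, for $w\in V$,
$$\vartheta_{et}(w)=\frac{\vartheta_{et}e^{w_t}}{\sum_s\vartheta_{es}e^{w_s}},\qquad r_e(w)=\vartheta_e(w)-\vartheta_e,\qquad f_e(z,w)=-\sum_tz_t\log\frac{\vartheta_{et}(w)}{\vartheta_{et}}.$$
The expected loss $\kappa_e(w)=f_e(\lambda_e,w)$ has gradient $|\lambda_e|r_e(w)$. Its Hessian at zero is $H_e=|\lambda_e|(\operatorname{diag}\vartheta_e-\vartheta_e\vartheta_e^\top)$.

We use the within-transformation of Weidner and Zylkin (2021). Let $\tilde x_e=x_e-a_i^x-g_j^x$, where the matrices $a_i^x,g_j^x$ have columns in $V$ and minimize $\sum_e\operatorname{tr}(\tilde x_e^\top H_e\tilde x_e)$. Then
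$$\sum_kH_{ik}\tilde x_{ik}=0,\qquad\sum_kH_{kj}\tilde x_{kj}=0\qquad\text{for all }i,j.\tag{2}$$
Put $W=N^{-2}\sum_e\tilde x_e^\top H_e\tilde x_e$. After the pair effects are profiled out, the PPML estimator is $\hat\beta=\beta^0+\hat b$, where $\hat\theta=(\hat b,\hat u,\hat v)$ minimizes the convex function
$$F(\theta)=\sum_ef_e(y_e,w_e),\qquad w_e=\tilde x_eb+u_i+v_j,\qquad u_i,v_j\in V.\tag{3}$$

To describe the bias, imagine that pair $e=(i,j)$ receives the flow $Nz$, while the rest of its row and column sit at their means. The two affected fixed effects then minimize
$$J_e(z;u,v)=f_e(z,u+v)+\Phi_i(u)+\Psi_j(v),$$
where $\Phi_i=N^{-1}\sum_k\kappa_{ik}$ and $\Psi_j=N^{-1}\sum_k\kappa_{kj}$. Moving these effects to $(u,v)$ changes the score for $\beta$ by $N$ times
$$\Gamma_e(z;u,v)=-|z|\,\tilde x_e^\top r_e(u+v)-\frac1N\sum_k\tilde x_{ik}^\top\nabla\kappa_{ik}(u)-\frac1N\sum_k\tilde x_{kj}^\top\nabla\kappa_{kj}(v).$$
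Let $\Gamma_e(z)$ be the value of this expression at the unique minimizer of $J_e(z;\cdot,\cdot)$.

**Proposition 1.** *Let Assumptions A and B($\alpha$) hold with $1<\alpha<2$. Then $\hat\beta$ exists with probability approaching one, and*
$$\hat\beta-\beta^0=N^{1-\alpha}W^{-1}B_N+o_p(N^{1-\alpha}),\qquad B_N=N^{\alpha-2}\sum_e\mathbb E\,\Gamma_e(y_e/N).$$
*Both $W^{-1}$ and $B_N$ are bounded.*

The leading term is not random, which has a direct consequence for inference on a linear combination $\ell^\top\beta^0$.

**Remark 1.** If $\ell^\top W^{-1}B_N$ stays away from zero, every interval whose endpoints are $\ell^\top\hat\beta+o_p(N^{1-\alpha})$ has coverage tending to zero. This includes the infeasible interval based on the exact distribution of $\hat\beta$ around its own median. A correction of order $1/N$ does not help.

It also includes the interval based on the pair-clustered standard error $N^{-2}\{\sum_e(k_e^\top\hat S_e)^2\}^{1/2}$, where $k_e=\tilde x_eW^{-1}\ell$ and $\hat S_e$ is the fitted residual. Indeed, $\|\hat S_e\|\le2|y_e|$, so this standard error is $O_p(N^{2/\alpha-2})$. The same holds for estimated $k_e$ that remain bounded, although we do not prove boundedness of the usual plug-in choice.

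#### An Example with Two Periods

The bias does not require the tails to depend on the regressors.

**Proposition 2.** *Let $T=2$, let $N$ be even, and set all fixed effects to zero. Before centering, let the scalar regressor be $(x_{ij1},x_{ij2})=(1,0)$ if $i+j$ is even and $(0,1)$ otherwise. Let $y_{ijt}=\lambda_{ijt}\omega_{ijt}$, where the $\omega_{ijt}\ge0$ are i.i.d. with mean one and $s^\alpha\mathbb P(\omega>s)\to c_0>0$ for some $\alpha\in(1,2)$. If $\beta^0\ne0$, then $N^{\alpha-1}(\hat\beta-\beta^0)$ converges in probability to a nonzero constant with the sign of $\beta^0$.*

The order $N^{1-\alpha}$ in Proposition 1 is therefore sharp.

### 3.2 The Optimal Rate

We next ask how well any estimator can do.

**Proposition 3.** *Let $1\le\alpha<2$ and $0<\varepsilon<1$, and put $\delta=(\varepsilon/N^2)^{1-1/\alpha}$. Let $P$ satisfy Assumptions A and B($\alpha$). For each unit vector $h$, there is a distribution $P'$ with the same regressors and with coefficient $\beta^0+\delta h$ whose total variation distance from $P$ is at most $\varepsilon$. It satisfies both assumptions with a constant that does not depend on $N$ or $\varepsilon$.*

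Under $P$ or under $P'$, any estimator thus errs by at least $\delta/2$ with probability at least $(1-\varepsilon)/2$. Likewise, an interval that is valid under both cannot have length of smaller order than $\delta$.

To attain this bound, we want a score that is linear in each pair's flows, so that nothing is truncated. Let $\sigma=(s,t,i,i',j,j')$ range over $s<t$, $i\ne i'$ and $j\ne j'$. Writing $\Delta x_e=x_{es}-x_{et}$, define
$$\Pi_\sigma=y_{ijs}\,y_{i'j's}\,y_{ij't}\,y_{i'jt},\qquad d_\sigma=\tfrac12(\Delta x_{ij}+\Delta x_{i'j'}-\Delta x_{ij'}-\Delta x_{i'j}).$$
The *tetrad estimator* $\tilde\beta$ minimizes the convex function
$$Q(\beta)=N^{-4}\sum_\sigma\Pi_\sigma\exp(-d_\sigma^\top\beta).$$

Let $U=-\nabla Q$ and $A=\mathbb E\nabla^2Q(\beta^0)$. Define the $K\times T$ matrices $\hat G_e(\beta)=N^2\,\partial U(\beta)/\partial y_e^\top$, which do not involve $y_e$, and let $G_e=\mathbb E\,\hat G_e(\beta^0)$.

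**Proposition 4.** *Let Assumption A hold, and let $\mathbb E|y_e|^p$ be uniformly bounded for some $p\in(1,2]$. Then $A^{-1}$ and $G_e$ are bounded, and $G_e\lambda_e=0$. With probability approaching one, $\tilde\beta$ exists and is unique, and*
$$\tilde\beta-\beta^0=N^{-2}\sum_eA^{-1}G_ey_e+O_p\big(N^{-3(1-1/p)}\big).\tag{4}$$
*Under Assumptions A and B($\alpha$) with $1<\alpha<2$, we have $\tilde\beta-\beta^0=O_p(N^{-2(1-1/\alpha)})$, uniformly over all distributions that satisfy them.*

Propositions 3 and 4 together identify the minimax rate, and Proposition 2 shows that PPML misses it.

### 3.3 Inference with an Unknown Tail Index

Fix $\ell\ne0$. The influence of pair $e$ on $\ell^\top\tilde\beta$ is $\psi_e=\ell^\top A^{-1}G_ey_e$. With $\hat A=\nabla^2Q(\tilde\beta)$, let
$$\hat\psi_e=\ell^\top\hat A^{-1}\hat G_e(\tilde\beta)y_e,\qquad\hat s=N^{-2}\Big(\sum_e\hat\psi_e^2\Big)^{1/2}.$$
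Draw $m$ values $\hat\psi^*_1,\dots,\hat\psi^*_m$ with replacement from the $\hat\psi_e$. Let $q^*_\gamma$ be the $\gamma$-quantile, given the data, of $\sum_k\hat\psi_k^*/(\sum_k\hat\psi_k^{*2})^{1/2}$, with $0/0=0$. The model need not be re-estimated on these draws.

**Assumption C.** One of the following holds.

(i) B($\alpha$) holds for some $\alpha\in(1,2]$. There are numbers $c_e^\pm$ such that $s^\alpha\mathbb P(\pm\psi_e>s)-c_e^\pm\to0$ as $s\to\infty$, uniformly in $e$ and $N$. The average of $c_e^++c_e^-$ is bounded away from zero.

(ii) The $|y_e|^2$ are uniformly integrable, and the average of $\mathbb E\psi_e^2$ is bounded away from zero.

Case (i) covers i.i.d. multiplicative errors with a Pareto-type tail, as in Proposition 2. The researcher does not need to know which case applies.

**Proposition 5.** *Let Assumptions A and C hold, and let $m\to\infty$ with $m/N^2\to0$. Then the interval*
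$$\big[\,\ell^\top\tilde\beta-q^*_{1-\gamma/2}\,\hat s,\ \ \ell^\top\tilde\beta-q^*_{\gamma/2}\,\hat s\,\big]$$
*covers $\ell^\top\beta^0$ with probability tending to $1-\gamma$. In case (i) with $\alpha<2$, its length is $O_p(N^{-2(1-1/\alpha)})$. In case (ii), its length is $O_p(1/N)$, and $\ell^\top(\tilde\beta-\beta^0)/\hat s\to_d\mathcal N(0,1)$.*

#### Computation and Missing Domestic Flows

No sum over tetrads has to be formed. For $s<t$, let $M_1$ and $M_2$ be the $N\times N$ matrices with entries $y_{es}\exp(-\Delta x_e^\top\beta/2)$ and $y_{et}\exp(\Delta x_e^\top\beta/2)$. Terms with $i=i'$ or $j=j'$ have $d_\sigma=0$. Hence $N^4Q(\beta)$ equals $\sum_{s<t}\operatorname{tr}[(M_1M_2^\top)^2]$ up to an additive constant, and one evaluation costs $O(N^3T^2)$ operations.

If domestic flows are missing, set $y_{ii}=\lambda_{ii}=0$. Lower bounds on $\lambda_e$ enter our proofs only through sums in which the diagonal has relative weight $O(1/N)$. Propositions 1 and 3–5 therefore carry over.

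## 4 Conclusion

Under heavy tails, a cross-sectional gravity regression needs a different confidence interval. A three-way regression needs a different point estimate as well, because its fixed effects truncate the largest flows and leave a bias that dominates the sampling error. The tetrad estimator avoids this truncation, attains the optimal rate, and supports exact asymptotic inference without an estimate of the tail index.

Our results are asymptotic, and we have not studied their finite-sample accuracy or the choice of $m$. They also maintain bounded fixed effects, independent pairs and a fixed $T$. Allowing country sizes themselves to be heavy-tailed is a natural next step.

## A Appendix

### A.1 Notation and Preliminary Bounds

Throughout, $c$ and $C$ are positive constants that do not depend on $N$ or $e$. We use two published inequalities.

* **von Bahr and Esseen (1965).** For martingale differences $X_k$ and $1\le p\le2$, we have $\mathbb E|\sum X_k|^p\le2\sum\mathbb E|X_k|^p$.
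* **Maurer (2016).** Let $h_k$ be real-valued and $\phi_k$ vector-valued functions on a countable set, with $|h_k(\theta)-h_k(\theta')|\le\|\phi_k(\theta)-\phi_k(\theta')\|$. Then $\mathbb E\sup_\theta\sum_k\epsilon_kh_k(\theta)\le\sqrt2\,\mathbb E\sup_\theta\sum_{k,t}\epsilon_{kt}\phi_{kt}(\theta)$, where the $\epsilon$'s are independent random signs.

Our suprema are of continuous functions, so countability is no restriction.

The convex function $\rho(w)=(1+\|w\|^2)^{1/2}-1$ is comparable to $\min(\|w\|^2,\|w\|)$. In particular,
$$\rho(w+w')\le C\rho(w)+C\rho(w'),\qquad\|w\|\le C\sqrt{\rho(w)}+C\rho(w).$$

Let $q_e(w)=\nabla\kappa_e(w)-H_ew$. The function $f_e(z,\cdot)$ is $C|z|$-Lipschitz and vanishes at zero. For $w,w'\in V$,
$$c\rho(w)\le\kappa_e(w)\le C\rho(w),\qquad f_e(z,w)\ge-C|z|\min(\|w\|,1),\tag{5}$$
$$\|r_e(w)-r_e(w')\|\le C\min(\|w-w'\|,1),\tag{6}$$
$$\|q_e(w+w')-q_e(w)\|\le C\rho(w')+C\sqrt{\rho(w)\rho(w')}.\tag{7}$$
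For (5), note that the true shares are bounded below. Hence $\kappa_e$ is strongly convex near the origin of $V$ and grows linearly, and $\vartheta_{et}(w)\le1$ gives $f_e\ge-C|z|$. Bound (6) holds because shares are bounded and Lipschitz in $w$. Bound (7) follows by integrating $\|\nabla q_e(w)\|\le C\min(\|w\|,1)$.

For $1<\alpha<2$, Assumption B($\alpha$) gives
$$\mathbb E[|y_e|^2\mathbb 1\{|y_e|\le s\}]\le Cs^{2-\alpha},\qquad\mathbb E[|y_e|\mathbb 1\{|y_e|>s\}]\le Cs^{1-\alpha}.\tag{8}$$
It also gives $\mathbb E\rho(y_e/N)^p\le CN^{-\alpha}$ for $1\le p<\alpha$.

**Lemma 1.** *We have $\max_e\|\tilde x_e\|\le C$ and $W\ge cI_K$.*

*Proof.* On $V$, we have $cI\le H_e\le CI$. Comparing the minimizer with $a^x=g^x=0$ gives $\sum_e\|a_i^x+g_j^x\|^2\le CN^2$. Under the normalization $\sum_jg_j^x=0$, this implies $\sum_i\|a^x_i\|^2+\sum_j\|g^x_j\|^2\le CN$.

By (2), $a_i^x=(\sum_kH_{ik})^{-1}\sum_kH_{ik}(x_{ik}-g_k^x)$, with the inverse taken on $V$. Hence $\|a_i^x\|\le C+CN^{-1}\sum_k\|g_k^x\|\le C$, and likewise for $g_j^x$. Finally, $\sum_e\|\tilde x_eb\|^2\ge\sum_e\|\ddot x_eb\|^2\ge cN^2\|b\|^2$. ∎

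### A.2 Proof of Proposition 1

The proof rests on three lemmas. They treat a single large flow, the fluctuations of the small flows, and the expected loss.

**Lemma 2.** *The function $J_e(z;\cdot,\cdot)$ has a unique minimizer $(u^\circ,v^\circ)$, which is continuous in $z$. Let $\Delta=J_e(z;u,v)-J_e(z;u^\circ,v^\circ)$. Then:*

*(a) $J_e(z;u,v)\ge c\rho(u)+c\rho(v)-C\rho(z)$;*

*(b) $\rho(u^\circ)+\rho(v^\circ)+\|\Gamma_e(z)\|\le C\rho(z)$;*

*(c) $\|\Gamma_e(z;u,v)-\Gamma_e(z)\|\le C\Delta+C\sqrt{\Delta\rho(z)}$.*

*Proof.* Put $R=\rho(u)+\rho(v)$. By (5), $J_e\ge cR-C|z|\min(\sqrt R,1)$, which implies (a). Coercivity and strict convexity on $V^2$ give existence, uniqueness and continuity.

Since $J_e(z;0,0)=0$, part (a) bounds $\rho(u^\circ)+\rho(v^\circ)$. By (2), we may replace $\nabla\kappa$ by $q$ in the two averages in $\Gamma_e$. The rest of (b) then follows from (6) and (7).

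For (c), let $D_e(w,w')=\kappa_e(w)-\kappa_e(w')-\nabla\kappa_e(w')^\top(w-w')$. The function $f_e(z,\cdot)$ differs from $(|z|/|\lambda_e|)\kappa_e$ by a linear function, and the gradient of $J_e$ vanishes at its minimizer. Therefore
$$\Delta=\frac{|z|}{|\lambda_e|}D_e(u+v,u^\circ+v^\circ)+\frac1N\sum_kD_{ik}(u,u^\circ)+\frac1N\sum_kD_{kj}(v,v^\circ).$$
Because $\kappa_e$ is convex with a Lipschitz gradient, $\|\nabla\kappa_e(w)-\nabla\kappa_e(w')\|^2\le CD_e(w,w')$. The left side of (c) is thus at most $C\sqrt{|z|\Delta}+C\sqrt\Delta$. This settles the case $|z|\ge1$.

If $|z|<1$, then $u^\circ$ and $v^\circ$ are bounded, so the shares evaluated there are bounded below. Applying (5) with those shares gives $\rho(u-u^\circ)+\rho(v-v^\circ)\le C\Delta$. By (6), the first term of $\Gamma_e$ changes by at most $C|z|\sqrt\Delta$. By (7) and (b), the two averages change by at most $C\Delta+C\sqrt{\Delta\rho(z)}$. ∎

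Now set $L=N^{3-\alpha}$ and $\tau=N/(\log N)^2$. Call a pair *small* if $|y_e|\le\tau$ and *large* otherwise. Define
$$\mathcal E(\theta)=N^2\rho(b)+N\sum_i\rho(u_i)+N\sum_j\rho(v_j),\qquad\Theta_M=\{\theta:\mathcal E(\theta)\le ML\}.$$
Note that $\sum_e\rho(w_e)\le C\mathcal E(\theta)$. On $\Theta_M$, we have $\|b\|=O(N^{(1-\alpha)/2})$.

**Lemma 3.** *Let $\phi_e:V\to\mathbb R$ be non-random $C$-Lipschitz functions with $\phi_e(0)=0$. Fix $t$ and $M$, and let $\xi_e=y_{et}\mathbb 1\{|y_e|\le\tau\}-\lambda_{et}$. Then $\sup_{\Theta_M}|\sum_e\xi_e\phi_e(w_e)|=o_p(L)$.*

*Proof.* Constants in this proof may depend on $M$. By (8), $|\mathbb E\xi_e|\le C\tau^{1-\alpha}$. On $\Theta_M$, we have $\sum_e\|w_e\|\le CN\sqrt L$. The means therefore contribute $O(\tau^{1-\alpha}N\sqrt L)=o(L)$.

The centered variables $\zeta_e=\xi_e-\mathbb E\xi_e$ satisfy $|\zeta_e|\le\tau$ and $\mathbb E\zeta_e^2\le C\tau^{2-\alpha}=o(L/N)$. Symmetrize, and apply Maurer's inequality conditionally on the $\zeta_e$, once to $\phi_e$ and once to $-\phi_e$. This gives
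$$\mathbb E\sup_{\Theta_M}\Big|\sum_e\zeta_e\phi_e(w_e)\Big|\le C\,\mathbb E\sup_{\Theta_M}\sum_e\zeta_e\epsilon_e^\top(\tilde x_eb+u_i+v_j),$$
where the $\epsilon_e$ are vectors of independent signs.

With $R_i=\sum_j\zeta_{ij}\epsilon_{ij}$, the terms involving $u$ satisfy
$$\sum_iR_i^\top u_i\le C\Big(\frac LN\sum_i\|R_i\|^2\Big)^{1/2}+C\frac LN\max_i\|R_i\|.$$
Here $\mathbb E\sum_i\|R_i\|^2=o(NL)$. Bernstein's inequality gives
$$\mathbb E\max_i\|R_i\|\le C(N\tau^{2-\alpha}\log N)^{1/2}+C\tau\log N=o(N).$$
These terms thus contribute $o(L)$, and so do those involving $v$. The term involving $b$ contributes $O(\sqrt L\,\tau^{1-\alpha/2})=o(L)$. ∎

**Lemma 4.** *Let $I$ and $J$ be sets of $n$ exporters and $n$ importers. Let $\mathcal E_0$ be $\mathcal E$ with the terms for $i\in I$ and $j\in J$ omitted. If $n/N$ is sufficiently small and $\sum_{j\notin J}v_j=0$, then*
$$\sum_e\kappa_e(w_e)\ge N\sum_{i\in I}\Phi_i(u_i)+N\sum_{j\in J}\Psi_j(v_j)+c\,\mathcal E_0-C\frac nN\mathcal E-Cn^2.$$

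*Proof.* We split the array into four blocks. The block $I\times J$ contributes a nonnegative amount.

Consider the block $I^c\times J^c$. Removing row and column means within it turns $w_e$ into $X_eb$, with $X_e$ bounded. Jensen's inequality gives $\sum\rho(X_eb)\le C\sum\rho(w_e)$. The block omits at most $2nN$ pairs, so Assumption A(iii) gives $\sum\|X_eb\|^2\ge(cN^2-CnN)\|b\|^2$. Since $\rho(X_eb)\ge c\|X_eb\|^2/(1+\|b\|)$, we obtain $N^2\rho(b)\le C\sum\rho(w_e)$.

It follows that $\sum\rho(u_i+v_j)\le C\sum\rho(w_e)$ on this block. By Jensen's inequality and the normalization, $\rho(u_i)$ is at most the average of $\rho(u_i+v_j)$ over $j\notin J$. Also $\rho(v_j)\le C\rho(u_i+v_j)+C\rho(u_i)$. By (5), the block therefore contributes at least $c_1\mathcal E_0$ for some $c_1>0$.

On $I\times J^c$, use $\kappa_e(w_e)\ge\kappa_e(u_i)-C\|\tilde x_eb+v_j\|$. The sum of $\rho(\tilde x_eb+v_j)$ over this block is at most $Cn\mathcal E_0/N$. By Cauchy–Schwarz, the subtracted terms total at most
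$$Cn\sqrt{\mathcal E_0}+Cn\mathcal E_0/N\le c_1\mathcal E_0/4+Cn^2+Cn\mathcal E/N.$$
Extending $\sum_{j\notin J}\kappa_{ij}(u_i)$ to all $j$, for every $i\in I$, costs at most $Cn\mathcal E/N$. The block $I^c\times J$ is symmetric. ∎

*Proof of Proposition 1.* Call a large pair *isolated* if no other large pair shares its exporter or its importer. Let $\mathcal I$ be the set of isolated pairs, and let $\mathcal N$ be the set of the other large pairs. Write $n$ for the size of $\mathcal I$, and $I$ and $J$ for its exporters and importers. Put $z_e=y_e/N$.

By independence, (8) and Markov's inequality,
$$n=O_p(N^2\tau^{-\alpha}),\qquad\sum_{\text{large}}|y_e|=O_p(L\log^2N),\qquad\sum_{\mathcal N}|y_e|=O_p(N^3\tau^{1-2\alpha})=o_p(L),\tag{9}$$
$$N\sum_e\rho(z_e)=O_p(L),\qquad N\sum_{\text{small}}\rho(z_e)=o_p(L).\tag{10}$$
In particular, $n=o_p(N)$ and $n^2=o_p(L)$. Adding a vector to every $u_i$ and subtracting it from every $v_j$ leaves $F$ unchanged. We therefore normalize $\sum_{j\notin J}v_j=0$.

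*Step 1: Localization.* Since $f_e$ is linear in its first argument, Lemma 3 gives, uniformly on $\Theta_M$,
$$F(\theta)=\sum_e\kappa_e(w_e)+\sum_{\text{large}}f_e(y_e,w_e)+o_p(L).\tag{11}$$
By (5) and (9), the pairs in $\mathcal N$ contribute at least $-o_p(L)$. Dropping $\tilde x_eb$ from the terms in $\mathcal I$ costs at most $C\|b\|\sum_{\text{large}}|y_e|=o_p(L)$. Lemma 4 then yields, uniformly over normalized $\theta\in\Theta_M$,
$$F(\theta)\ge N\sum_{e\in\mathcal I}J_e(z_e;u_i,v_j)+c\,\mathcal E_0(\theta)-o_p(L).\tag{12}$$

By Lemma 2(a), the right side is at least $c\,\mathcal E(\theta)-CN\sum_e\rho(z_e)-o_p(L)$, where $c$ and $C$ do not depend on $M$. By (10), taking $M$ large makes $F>0=F(0)$ on the boundary of $\Theta_M$, with limiting probability as close to one as we wish. Convexity then implies that minimizers exist and that every normalized minimizer $\hat\theta$ lies in $\Theta_M$. Hence $\mathcal E(\hat\theta)=O_p(L)$.

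*Step 2: Approximating the fixed effects.* Define $\theta^\circ$ as follows. For each $e=(i,j)\in\mathcal I$, let $(u_i,v_j)$ minimize $J_e(z_e;\cdot,\cdot)$. Set all other coordinates, including $b$, to zero. By Lemma 2(b), $\mathcal E(\theta^\circ)=O_p(L)$.

At $\theta^\circ$, we have $w_e=0$ for $e\in\mathcal N$, because such a pair has $i\notin I$ and $j\notin J$. The block $I\times J$ contributes at most $Cn\mathcal E(\theta^\circ)/N=o_p(L)$ to $\sum_e\kappa_e$. So (11) gives
$$F(\theta^\circ)\le N\sum_{\mathcal I}\min J_e(z_e;\cdot,\cdot)+o_p(L).$$
Let $\Delta_e=J_e(z_e;\hat u_i,\hat v_j)-\min J_e(z_e;\cdot,\cdot)\ge0$. Combining $F(\hat\theta)\le F(\theta^\circ)$ with (12), we find
$$N\sum_{\mathcal I}\Delta_e+\mathcal E_0(\hat\theta)=o_p(L).\tag{13}$$

*Step 3: The first-order condition for $b$.* Let $\hat w_e$ be the value of $w_e$ at $\hat\theta$. The condition reads
$$\sum_e\tilde x_e^\top(y_e-|y_e|\vartheta_e)=\sum_e|y_e|\,\tilde x_e^\top r_e(\hat w_e).$$
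The summands on the left have mean zero, so their sum is $O_p(N^{2/p})$ for every $p\in(1,\alpha)$. Since $2/\alpha<3-\alpha$, the left side is $o_p(L)$.

On the right, apply Lemma 3 to the small pairs, and apply (6) and (9) to the large pairs. Using (2), we obtain
$$o_p(L)=N^2W\hat b+\sum_e\tilde x_e^\top q_e(\hat w_e)+N\sum_{\mathcal I}|z_e|\,\tilde x_e^\top r_e(\hat u_i+\hat v_j).$$

In the middle sum, replace $\hat w_e$ by $\hat u_i\mathbb 1\{i\in I\}+\hat v_j\mathbb 1\{j\in J\}$. By (7), Cauchy–Schwarz and (13), the error is $O(\mathcal E_0+\sqrt{\mathcal E\mathcal E_0})=o_p(L)$. Next, on $I\times J$, replace $q_e(\hat u_i+\hat v_j)$ by $q_e(\hat u_i)+q_e(\hat v_j)$. The error is $O(n\mathcal E/N)=o_p(L)$. What remains are the row and column averages in the definition of $\Gamma_e$. Thus
$$N^2W\hat b=N\sum_{\mathcal I}\Gamma_e(z_e;\hat u_i,\hat v_j)+o_p(L)=N\sum_{\mathcal I}\Gamma_e(z_e)+o_p(L),$$
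where the second equality uses Lemma 2(c), Cauchy–Schwarz, (10) and (13).

*Step 4: Averaging.* By Lemma 2(b), (9) and (10), extending the last sum to all pairs changes the right side by $o_p(L)$. For $p\in(1,\alpha)$, we have $\mathbb E\|\Gamma_e(z_e)\|^p\le CN^{-\alpha}$. The von Bahr–Esseen inequality gives
$$\sum_e\{\Gamma_e(z_e)-\mathbb E\Gamma_e(z_e)\}=O_p(N^{(2-\alpha)/p})=o_p(N^{2-\alpha}).$$
Hence $N^2W\hat b=LB_N+o_p(L)$. Finally, $W^{-1}$ is bounded by Lemma 1, and $B_N$ is bounded by Lemma 2(b). ∎

### A.3 Proof of Proposition 2

Replacing $x$ by $1-x$ reverses the sign of the coefficient, so we may assume $\beta^0>0$. Let $\Lambda$ be the logistic function, and put
$$\mu=1+e^{\beta^0},\qquad\vartheta=\Lambda(\beta^0),\qquad k=2\vartheta-1=\tanh(\beta^0/2).$$
Rows and columns are balanced and $H_e$ is constant. Hence $\tilde x_e=\pm(\frac12,-\frac12)^\top$ and $W=\mu\vartheta(1-\vartheta)$.

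Swapping the two periods maps odd pairs to even pairs, so all pairs contribute equally to $B_N$. Consider an even pair, whose mean is $(\lambda_1,\lambda_2)=\mu(\vartheta,1-\vartheta)$. Its function $\Gamma$ does not depend on $N$.

Identify $u\in V$ with $h=u_1-u_2$. All the $\Phi_i$ and $\Psi_j$ coincide, so $u^\circ=v^\circ$. Their derivative is $\mu\varphi(h)$, where
$$\varphi(h)=\tfrac12\{\Lambda(h+\beta^0)+\Lambda(h-\beta^0)-1\}=\frac{\sinh h}{2(\cosh h+\cosh\beta^0)}$$
is odd and increasing. The last two terms of $\Gamma$, including their minus signs, add up to
$$\mu\{k-\Lambda(h+\beta^0)+\Lambda(h-\beta^0)\}=2k\mu\,\varphi(h)\tanh(h/2).$$

Let $h_1>0$ be the minimizer for $z=(s\lambda_1,0)$, and let $-h_2<0$ be the minimizer for $z=(0,s\lambda_2)$. The first-order conditions are
$$s\vartheta\{1-\Lambda(\beta^0+2h_1)\}=\varphi(h_1),\qquad s(1-\vartheta)\Lambda(\beta^0-2h_2)=\varphi(h_2).$$
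Rearranging them gives
$$s\vartheta(1-\vartheta)=\varphi(h_1)e^{h_1}(\cosh h_1+k\sinh h_1)=\varphi(h_2)e^{h_2}(\cosh h_2-k\sinh h_2).$$
Both expressions increase in their arguments, and the first is larger at a common argument. Hence $h_1<h_2$. Dividing the two expressions by $e^{h_1}\cosh h_1$ and $e^{h_2}\cosh h_2$, respectively, yields
$$\varphi(h_1)(1+k\tanh h_1)>\varphi(h_2)(1-k\tanh h_2).\tag{14}$$

By the first-order conditions, the first term of $\Gamma$ equals $\mu\{\varphi(h_1)-s\vartheta(1-\vartheta)\}$ in the first case. It equals $\mu\{s\vartheta(1-\vartheta)-\varphi(h_2)\}$ in the second. Therefore
$$\Gamma(s\lambda_1,0)+\Gamma(0,s\lambda_2)=\mu\Big[\varphi(h_1)\big(1+2k\tanh\tfrac{h_1}2\big)-\varphi(h_2)\big(1-2k\tanh\tfrac{h_2}2\big)\Big].$$
This is strictly positive, by (14) and the inequality $2\tanh(h/2)\ge\tanh h$ for $h\ge0$.

Away from the origin, $N^\alpha$ times the law of $(\omega_1,\omega_2)/N$ converges vaguely to the measure with density $c_0\alpha s^{-1-\alpha}$ on each axis. The function $\Gamma$ is continuous and bounded by $C\rho$, so (8) controls the contributions near zero and infinity. We conclude that
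$$B_N\to c_0\alpha\int_0^\infty\{\Gamma(s\lambda_1,0)+\Gamma(0,s\lambda_2)\}\,s^{-1-\alpha}\,ds>0.$$
Proposition 1 completes the proof. ∎

### A.4 Proof of Proposition 3

Put $\pi=\varepsilon/N^2$ and $\lambda'_{et}=\lambda_{et}\exp\{\delta(x_{et}^\top h+C_0)\}$. These means have the form (1) with coefficient $\beta^0+\delta h$, and $0\le\lambda'_{et}-\lambda_{et}\le C\delta$.

Let $D_e$ be i.i.d. Bernoulli($\pi$) variables, independent of $y$. Define $P'$ as the law of
$$y'_e=y_e+D_e(\lambda'_e-\lambda_e)/\pi.$$
Then $\mathbb Ey'_e=\lambda'_e$, and Assumption A holds with a larger constant. Because $\pi^{1-\alpha}\delta^\alpha=1$,
$$\mathbb P(|y'_e|>s)\le C_0(s/2)^{-\alpha}+\pi\,(C\delta/(\pi s))^\alpha\le Cs^{-\alpha}.$$
Finally, $\mathbb P(y'\ne y)\le N^2\pi=\varepsilon$. ∎

### A.5 Proof of Proposition 4

**Lemma 5.** *Let $\varepsilon_e=y_e-\lambda_e$ have uniformly bounded $p$-th moments, where $1<p\le2$. Let $Z=\sum_SZ_S$, where $S$ ranges over nonempty sets of at most four pairs. Suppose that $Z_S$ is a multilinear form in $(\varepsilon_e)_{e\in S}$ with coefficients bounded by $\gamma_S$. Then $\mathbb E|Z|^p\le C\sum_S\gamma_S^p$.*

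*Proof.* Order the pairs, and group the sets $S$ by their last element. This writes $Z$ as a sum of martingale differences $\varepsilon_e^\top Z^{(e)}$. Each $Z^{(e)}$ is a constant plus a sum of forms of lower degree in earlier pairs, and it is independent of $\varepsilon_e$. Apply the von Bahr–Esseen inequality and induct on the degree. ∎

*Proof of Proposition 4.* The four factors of $\Pi_\sigma$ belong to different pairs, so they are independent. Let $\bar\sigma$ be $\sigma$ with $j$ and $j'$ swapped. Then $d_{\bar\sigma}=-d_\sigma$. By (1), the fixed effects cancel in the ratio $\mathbb E\Pi_\sigma/\mathbb E\Pi_{\bar\sigma}$, which equals $\exp(2d_\sigma^\top\beta^0)$.

It follows that the terms $\sigma$ and $\bar\sigma$ cancel in $\mathbb EU(\beta^0)$. They involve the same four pairs, so the terms containing any given pair also cancel. This proves $\mathbb EU(\beta^0)=0$ and $G_e\lambda_e=0$. Each pair lies in $O(N^2)$ tetrads, so $G_e$ is bounded. Moreover,
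$$\sum_\sigma(d_\sigma^\top b)^2=TN^2\sum_e\|\ddot x_eb\|^2,$$
so $A\ge cI_K$.

Substitute $y=\lambda+\varepsilon$ in $U(\beta^0)$ and $\nabla^2Q(\beta^0)$. Three kinds of sets $S$ occur:

* $N^2$ single pairs, with $\gamma_S=O(N^{-2})$;
* $O(N^3)$ sets of two pairs in one row or column, with $\gamma_S=O(N^{-3})$;
* $O(N^4)$ other sets, with $\gamma_S=O(N^{-4})$.

Writing $\varrho=N^{-(1-1/p)}$, Lemma 5 gives
$$U(\beta^0)=N^{-2}\sum_eG_ey_e+O_p(\varrho^3)=O_p(\varrho^2),\qquad\nabla^2Q(\beta^0)=A+O_p(\varrho^2).$$
Since the $d_\sigma$ are bounded,
$$e^{-C\|b\|}\nabla^2Q(\beta^0)\le\nabla^2Q(\beta^0+b)\le e^{C\|b\|}\nabla^2Q(\beta^0).$$
With probability approaching one, $Q$ is therefore strictly convex and has a minimizer within $C\|U(\beta^0)\|$ of $\beta^0$. Between $\beta^0$ and $\tilde\beta$, the Hessian is $A+O_p(\varrho^2)$. This proves (4) and shows that $\hat A=A+O_p(\varrho^2)$.

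Under B($\alpha$), choose $p<\alpha$ so close to $\alpha$ that
$$3(1-1/p)>2(1-1/\alpha).\tag{15}$$
Truncating at $N^{2/\alpha}$ and using (8) shows that the mean-zero sum $\sum_eG_ey_e$ is $O_p(N^{2/\alpha})$. The rate now follows from (4). It is uniform because every bound depends only on $C_0$, $T$, $K$ and $\alpha$. ∎

### A.6 Proof of Proposition 5

In case (i), choose $p<\alpha$ satisfying (15). In case (ii), set $p=\alpha=2$. By passing to subsequences, we may assume that the averages of $c_e^\pm$ converge to $c^\pm$ in case (i), and that the average of $\mathbb E\psi_e^2$ converges to $\varsigma^2$ in case (ii). Define
$$a_k=\begin{cases}k^{1/\alpha}&\text{in case (i) with }\alpha<2,\\\{(c^++c^-)\,k\log k\}^{1/2}&\text{in case (i) with }\alpha=2,\\\varsigma\sqrt k&\text{in case (ii).}\end{cases}$$

*Step 1: A common limit.* For $k=N^2$ or $k=m$, let $\nu_k$ be $k$ times the average of the laws of $\psi_e/a_k$. Fix $s,t\in\mathbb R$, and let $h(x)=e^{\mathrm i(sx+tx^2)}-1-\mathrm isx$. Then $|h(x)|\le C\min(x^2,|x|)$.

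If $\alpha<2$, then $\nu_k$ converges vaguely, away from zero, to the measure $\nu$ with density $\alpha c^\pm|x|^{-1-\alpha}$ on the two half-lines. By (8), $\int h\,d\nu_k\to\Xi:=\int h\,d\nu$.

In the other two cases, Assumption C gives $\int_{|x|\le\epsilon}x^2d\nu_k\to1$ and $\int_{|x|>\epsilon}|x|\,d\nu_k\to0$ for every $\epsilon>0$. Hence $\int h\,d\nu_k\to\Xi:=-s^2/2+\mathrm it$. In all cases, $\int\min(x^2,|x|)\,d\nu_k$ is bounded.

Take $k=N^2$. Since $\mathbb E\psi_e=0$, the characteristic function of $(\sum\psi_e/a_k,\sum\psi_e^2/a_k^2)$ is $\prod_e\{1+\mathbb Eh(\psi_e/a_k)\}$. The terms $\mathbb Eh(\psi_e/a_k)$ tend to zero uniformly and have a bounded absolute sum. The product therefore converges to $e^\Xi$.

Now take $m$ draws from the $\psi_e$. The corresponding conditional characteristic function is $(1+Z/m)^m$, where
$$Z=\frac m{N^2}\sum_e\Big\{\exp\big(\mathrm is\psi_e/a_m+\mathrm it\psi_e^2/a_m^2\big)-1\Big\}.$$
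Here $\mathbb EZ=\int h\,d\nu_m\to\Xi$ and $\operatorname{Var}Z\le C(m/N^2)\int\min(x^2,1)\,d\nu_m\to0$. So this characteristic function converges in probability to the same limit $e^\Xi$.

Let $(Z_1,Z_2)$ have this limit law. When $\alpha=2$, $Z_1$ is standard normal and $Z_2=1$. Otherwise, $Z_1$ is the compensated sum, and $Z_2>0$ the sum of squares, of the points of a Poisson process with intensity $\nu$. The ratio $Z_1/\sqrt{Z_2}$ then has the law studied by Logan et al. (1973).

This law has no atoms. To see this, condition on there being a point with $|x|>\epsilon$, and on all points except one chosen at random among these. The ratio becomes $(x+z_1)/\sqrt{x^2+z_2}$, where $z_2>0$ and $x$ has a density. This function takes each value at most twice. Now let $\epsilon\to0$.

*Step 2: Estimated scores.* Let
$$Y_e=N^{-2}\sum_{i'\ne i,\,j'\ne j}|y_{ij'}||y_{i'j}||y_{i'j'}|.$$
This variable is independent of $y_e$ and is bounded in $L^p$. Near $\beta^0$, both $\hat G_e(\beta)$ and its derivative are bounded by $CY_e$.

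The expansion of $\hat G_e(\beta^0)-G_e$ contains $O(N)$ sets with $\gamma_S=O(N^{-1})$ and $O(N^2)$ sets with $\gamma_S=O(N^{-2})$. By Lemma 5, its $L^p$ norm is $O(\varrho)$, and it too is independent of $y_e$. Since $\tilde\beta-\beta^0$ and $\hat A-A$ are $O_p(\varrho^2)$, we obtain
$$D:=\Big(N^{-2}\sum_e|\hat\psi_e-\psi_e|^p\Big)^{1/p}=O_p(\varrho).$$
By (15), $k^{1/p}D=o_p(a_k)$ for both $k=N^2$ and $k=m$.

In the full sample, $\{\sum_e(\hat\psi_e-\psi_e)^2\}^{1/2}\le N^{2/p}D=o_p(a_{N^2})$. Together with (4), (15) and Step 1, this gives
$$\ell^\top(\tilde\beta-\beta^0)/\hat s\to_dZ_1/\sqrt{Z_2},\qquad\hat s=O_p(a_{N^2}/N^2).$$

In the resample, $\{\sum_k(\hat\psi^*_k-\psi^*_k)^2\}^{1/2}=O_p(m^{1/p}D)=o_p(a_m)$. For the sum itself, note that $U$ is homogeneous of degree four in $y$. Hence $\sum_e\hat G_e(\tilde\beta)y_e=4N^2U(\tilde\beta)=0$, and so $\sum_e\hat\psi_e=0$. The von Bahr–Esseen inequality, applied conditionally on the data, gives
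$$\sum_{k=1}^m(\hat\psi_k^*-\psi_k^*)=-\frac m{N^2}\sum_e\psi_e+O_p(m^{1/p}D).$$
This is $o_p(a_m)$, because $m/N^2\to0$ implies $m\,a_{N^2}/N^2=o(a_m)$ in all three cases.

The conditional distribution function of the resampled statistic therefore converges in probability to that of $Z_1/\sqrt{Z_2}$. The convergence is uniform because the limit is continuous. Hence coverage tends to $1-\gamma$. The quantiles $q^*$ are $O_p(1)$, so the stated lengths follow from the bound on $\hat s$. ∎
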